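\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{announce}[2]
 {\par\medskip\noindent{\bf #1 \ref{#2}}\ \itshape}{\par\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\Sym}{{\rm Sym}}

\title{The spectrum of the simplicial rook graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vectors in $\Nn^m$ with coordinate sum $n$ are joined in the
simplicial rook graph $\SR(m,n)$ when their Hamming distance is 2.
Brouwer, Cioab\u{a}, Haemers and Vermette proved that the eigenvalues of
this graph are integers. We find all eigenvalues and their
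multiplicities, for all $m$ and $n$. We also construct an orthogonal basis
of eigenvectors, and decompose each eigenspace under $\Sym(m)$.
The conjectured spectra of $\SR(m,5)$ and $\SR(4,n)$ follow.
\end{abstract}

\section{Introduction}
Throughout, $\Nn=\{0,1,2,\ldots\}$, $m\ge1$, $n\ge0$ and
$[m]=\{1,\ldots,m\}$. Let $X$ be the set of $u\in\Nn^m$ with
$\sum u_i=n$, so that $|X|=\binom{n+m-1}{n}$.
The {\em simplicial rook graph} $\SR(m,n)$ has vertex set $X$, and its edges
are the pairs at Hamming distance 2. Let $A$ be its adjacency matrix.

Martin \& Wagner \cite{MW} introduced these graphs, computed the spectrum
for $m=3$, and conjectured that the eigenvalues are always integers.
Brouwer, Cioab\u{a}, Haemers \& Vermette \cite{BCHV} proved this by showing
that $A$ acts triangularly on a certain spanning set of $\Rr^X$.
That set is highly redundant, so their argument does not say which integers
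occur, or how often. By other means they found the smallest eigenvalue and
its multiplicity, a part of the spectrum shared with a Johnson graph, and the
full spectrum for $n\le4$. For $n=5$ and for $m=4$ they gave conjectures.
Later work \cite{AMD} deals with independence, domination and Hamiltonicity.
As far as we know, $m\le3$ and $n\le4$ were the only families with known
spectrum.

Here we treat the general case. Let $c=(c_1,\ldots,c_m)$ be a sequence of
distinct nonnegative integers. Call the entry $c_i$ a {\em leader} when
$c_i-1$ is not among $c_1,\ldots,c_{i-1}$. Let $C(m,n)$ be the set of such
sequences in which the leaders sum to $n$.

\begin{announce}{Theorem}{main}
The eigenvalues of $\SR(m,n)$, counted with multiplicity, are the numbers
$c_1+\cdots+c_m-n-\binom m2$, where $c$ runs through $C(m,n)$.
\end{announce}

For example, $C(3,2)=\{234,\ 023,\ 203,\ 230,\ 021,\ 201\}$, which gives
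the eigenvalues $4,0,0,0,-2,-2$ of the octahedron.

The individual entries $c_i$ are eigenvalues too. We write
$A+(n+\binom m2)I$ as a sum of $m$ explicit symmetric matrices
$D_1,\ldots,D_m$ and prove the following.

\begin{announce}{Theorem}{joint}
The space $\Rr^X$ has an orthogonal basis $\{f_c\mid c\in C(m,n)\}$ with
$D_if_c=c_if_c$ for all $i$ and $c$.
\end{announce}

In Section \ref{multsec} we group these eigenvectors into $\Sym(m)$-invariant
subspaces. This expresses the multiplicities in multinomial coefficients
(Proposition \ref{mult}) and yields the character of every eigenspace
(Theorem \ref{module}). In Section \ref{smallsec} we prove the two
conjectures from \cite{BCHV} mentioned above.

The spanning set that we start from, and the ordering of it by shapes, are
taken from \cite[\S2]{BCHV}. The new ingredients are the relations that cut
it down to a basis, and the matrices $D_i$.

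\section{A basis}
Identify the vertex $u$ with the monomial $x_1^{u_1}\cdots x_m^{u_m}$.
Then $\Rr^X$ is the space of forms of degree $n$, with the monomials as an
orthonormal basis. For $\pi\subseteq[m]$ define $h_a(\pi)$ by
$$H_\pi(s)=\prod_{i\in\pi}\frac1{1-sx_i}=\sum_{a\ge0}h_a(\pi)s^a .$$
In particular $h_0(\emptyset)=1$, and $h_a(\emptyset)=0$ for $a>0$.
We write $\pi+i$ and $\pi-i$ for the result of adding or removing an
element $i$.

A {\em weighted partition} $P$ is a partition of $[m]$ into nonempty blocks
$\pi_1,\ldots,\pi_k$, where each block $\pi_r$ carries a weight $z_r\in\Nn$
and $\sum z_r=n$. Put
$$h_P=\prod_r h_{z_r}(\pi_r).$$
This is the characteristic vector of the set of vertices with block sums
$z_r$. Every monomial is an $h_P$, so the $h_P$ span $\Rr^X$.

Let $p_r=|\pi_r|$, and number the blocks so that
$(z_1,p_1)\le\cdots\le(z_k,p_k)$ lexicographically. This list of pairs is the
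{\em shape} of $P$. One shape is {\em lower} than another when it is shorter,
or has the same length and is lexicographically smaller. Thus, to compare
two shapes of equal length, one finds the smallest pair that does not occur
equally often in both; the shape in which it occurs more often is the lower one.
For a shape $\tau$, let $L_\tau$ be the span of all $h_Q$ where $Q$ has shape
lower than $\tau$.

\medskip
All our computations involve just two blocks. Let $P$ have shape $\tau$, and let
$\pi,\rho$ be distinct blocks of $P$ with weights $a,b$, where
$(a,|\pi|)\le(b,|\rho|)$. Put $\omega=\pi\cup\rho$, and let $g$ be the product of
the factors of $h_P$ that belong to the other blocks. For
$\gamma\subseteq\omega$ and $0\le d\le a+b$ put
$$[\gamma,d]=g\,h_d(\gamma)\,h_{a+b-d}(\omega\setminus\gamma),$$
so that $h_P=[\pi,a]=[\rho,b]$. Let $\equiv$ denote congruence modulo $L_\tau$.
Then $[\gamma,d]\equiv0$ in each of the following cases:

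\smallskip
(L1) $\gamma=\emptyset$ or $\gamma=\omega$;

(L2) $d<a$ or $d>b$;

(L3) $d=a$ and $|\gamma|<|\pi|$.

\smallskip\noindent
Indeed, in case (L1) the vector is zero or belongs to a weighted partition with
fewer blocks. If (L1) fails and (L2) or (L3) holds, then $(a,|\pi|)$ and
$(b,|\rho|)$ have been replaced by two pairs, one of which is smaller than both.

\begin{Lemma}\label{relations}
With this notation:

(i) If $b<a+|\pi|$, then $h_P\equiv0$.

(ii) If $b=a+|\pi|$, then $\sum_\gamma[\gamma,a]\equiv0$, where the sum is over
all $\gamma\subseteq\omega$ with $|\gamma|=|\pi|$.
\end{Lemma}
\Proof
For $B\subseteq\omega$ let
$F_d(B)=\sum_{\gamma\subseteq B}(-1)^{|B\setminus\gamma|}[\gamma,d]$.
We first show that
\begin{equation}\label{vanish}
F_a(B)\equiv0\quad\mbox{whenever } |B|>b-a.
\end{equation}
As power series in the $x_i$ we have
\begin{align*}
\sum_{\gamma\subseteq B}(-1)^{|B\setminus\gamma|}H_\gamma(s)H_{\omega\setminus\gamma}(1)
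&=H_{\omega\setminus B}(1)\prod_{i\in B}\Bigl(\frac1{1-sx_i}-\frac1{1-x_i}\Bigr)\\
&=(s-1)^{|B|}\,H_B(s)H_\omega(1)\prod_{i\in B}x_i .
\end{align*}
Take the part of degree $a+b$ in the $x_i$ and multiply by $g$. It follows that
the polynomial $\sum_{d=0}^{a+b}F_d(B)s^d$ is divisible by $(s-1)^{|B|}$.
Let $\phi$ be any linear functional on $\Rr^X$ that vanishes on $L_\tau$.
By (L2), the real polynomial $\sum_d\phi(F_d(B))s^d$ is $s^a$ times a polynomial
of degree at most $b-a$. Since it is divisible by $(s-1)^{|B|}$, it is zero.
This proves (\ref{vanish}).

By (L3) we have $F_a(B)\equiv0$ for $|B|<|\pi|$, and $F_a(B)\equiv[B,a]$ for
$|B|=|\pi|$. So (i) is the case $B=\pi$ of (\ref{vanish}).
For (ii), M\"obius inversion and (L1) give
$\sum_{B\subseteq\omega}F_a(B)=[\omega,a]\equiv0$. The terms with $|B|>|\pi|$
drop out by (\ref{vanish}), and only those with $|B|=|\pi|$ remain.
\qed

Call a shape {\em spaced} when $z_{r+1}\ge z_r+p_r$ for $1\le r<k$, and call $r$
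{\em tight} when equality holds. Call $P$ {\em standard} when its shape is spaced
and $\max\pi_r>\min\pi_{r+1}$ for every tight $r$.

In a spaced shape the weights are distinct. Hence a weighted partition of
spaced shape is determined by its {\em word} $w_1\ldots w_m$, where $w_i$ is the
weight of the block containing $i$. Order these weighted partitions totally by
letting $Q<P$ when $Q$ has lower shape than $P$, or has the same shape and a
lexicographically {\em larger} word.

\begin{Lemma}\label{span}
If the shape of $P$ is not spaced, then $h_P$ is a linear combination of vectors
$h_Q$ with $Q$ standard and of lower shape. If it is spaced, then $h_P$ is a
linear combination of vectors $h_Q$ with $Q$ standard and $Q\le P$.
\end{Lemma}
\Proof
Use induction on the shape, and within a spaced shape on the order just defined.
If $z_{r+1}<z_r+p_r$ for some $r$, apply Lemma \ref{relations}(i) to
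$\pi_r,\pi_{r+1}$. If the shape is spaced but $P$ is not standard, there is a
tight $r$ with $\max\pi_r<\min\pi_{r+1}$. Apply Lemma \ref{relations}(ii) to
$\pi_r,\pi_{r+1}$. One term of the sum is $h_P$. On the positions in $\omega$ the
word of $P$ reads $a\ldots ab\ldots b$ with $a<b$, and the other terms belong to
the other rearrangements of this subword. So they are vectors $h_Q$ with $Q<P$.
\qed

Given a standard $P$, define $c=c(P)$ by assigning the values
$z_r,z_r+1,\ldots,\allowbreak z_r+p_r-1$ to the positions in $\pi_r$, from left
to right. That is,
\begin{equation}\label{cdef}
c_i=w_i+\#\{j<i\mid w_j=w_i\}.
\end{equation}

\begin{Lemma}\label{count}
The map $P\mapsto c(P)$ is a bijection from the set of standard weighted
partitions onto $C(m,n)$, and $|C(m,n)|=|X|$.
\end{Lemma}
\Proof
The entries of $c(P)$ are distinct because the shape is spaced. The values
$z_r+1,\ldots,z_r+p_r-1$ are not leaders, and $z_1$ is one. The value
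$z_{r+1}-1$ occurs only if $r$ is tight, and then at position $\max\pi_r$, which
is to the right of the position $\min\pi_{r+1}$ of $z_{r+1}$. So the leaders are
$z_1,\ldots,z_k$, and $c(P)\in C(m,n)$.

Conversely, let $c\in C(m,n)$. Sort its entries, and cut the sorted list just
before each leader. Each piece is an interval of integers whose members appear in
$c$ from left to right. Take their positions as a block, with the leader as
weight. This is the unique standard $P$ with $c(P)=c$.

The entries of a sequence in $C(m,n)$ are at most $n+m-1$. Encode a sequence $c$
of $m$ distinct elements of $\{0,\ldots,n+m-1\}$ by the string
$y_0y_1\ldots y_{n+m-1}$ with $y_{c_i}=i$ for $i\in[m]$ and all other letters
equal to $m+1$. An integer $d>0$ is a leader of $c$ if and only if
$y_{d-1}>y_d$. So the sum of the leaders is the major index of the string.
By MacMahon's theorem \cite{MacMahon}, the generating function for the major
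index on the rearrangements of a multiset is the corresponding $q$-multinomial
coefficient. Here the letters have multiplicities $1,\ldots,1,n$, and we get
$\prod_{i=1}^m\frac{1-q^{n+i}}{1-q}$. The coefficient of $q^n$ in this product is
the same as in $(1-q)^{-m}$, namely $|X|$.
\qed

\begin{Proposition}\label{basis}
The vectors $h_P$ with $P$ standard form a basis of $\Rr^X$.
\end{Proposition}
\Proof
They span by Lemma \ref{span}, and there are $|X|$ standard $P$ by
Lemma \ref{count}.
\qed

\noindent{\bf Remark.}\quad
Lemma \ref{relations}(ii) is a relation of Garnir type. The plan of
straightening and then counting is familiar from the descent basis of the
coinvariant algebra, which is also graded by the major index, cf.~\cite{GS,ABR}.

\section{The eigenvalues}
For $i\ne j$ define symmetric 0-1 matrices $K_{ij}$ and $S_{ij}$, indexed by $X$,
as follows. Both have $(u,v)$-entry 0 unless $u$ and $v$ agree outside the
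positions $i,j$. If they do agree there (we allow $u=v$), then
$$(K_{ij})_{uv}=1\iff u_i+v_i<u_j+v_j,\qquad
(S_{ij})_{uv}=1\iff u_i+v_i=u_j+v_j.$$
Since $u_i+u_j=v_i+v_j$, these conditions say $v_i<u_j$ and $v_i=u_j$,
respectively. So $S_{ij}$ interchanges the coordinates $i$ and $j$. Let $Z_i$ be
the diagonal matrix with $(Z_i)_{uu}=u_i$, and put
$$D_i=Z_i+\sum_{j\ne i}K_{ij}+\sum_{j<i}S_{ij}.$$
The matrix $K_{ij}+K_{ji}+S_{ij}-I$ describes the edges along which the
coordinates $i$ and $j$ change. Hence
\begin{equation}\label{sum}
D_1+\cdots+D_m=A+\Bigl(n+\binom m2\Bigr)I .
\end{equation}

\begin{Lemma}\label{triangular}
Let $P$ be standard, with shape $\tau$ and word $w$, and let $c=c(P)$.
Then, modulo $L_\tau$,
$$D_ih_P\equiv c_ih_P+\sum_{j<i,\ w_j<w_i}S_{ij}h_P
-\sum_{j>i,\ w_j>w_i}S_{ij}h_P .$$
\end{Lemma}
\Proof
Let our matrices act in all degrees $n$ at once. Then $K_{ij}$ commutes with
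multiplication by $x_l$ for $l\ne i,j$, and sends $x_i^\alpha x_j^\beta$ to
$\sum_{0\le d<\beta}x_i^dx_j^{\alpha+\beta-d}$. Multiplying by $s^\alpha t^\beta$
and summing, we find
\begin{equation}\label{gf}
K_{ij}\,\frac1{(1-sx_i)(1-tx_j)}=\frac{tx_j}{(1-sx_j)(1-tx_j)(1-tx_i)} .
\end{equation}

First let $i,j$ be in the same block $\pi$. With $s=t$, (\ref{gf}) gives
$K_{ij}H_\pi(s)=\frac{sx_j}{1-sx_j}H_\pi(s)=Z_jH_\pi(s)$. Therefore
\begin{equation}\label{inside}
\Bigl(Z_i+\sum_{j\in\pi-i}K_{ij}\Bigr)h_P=\sum_{j\in\pi}Z_jh_P=w_ih_P .
\end{equation}

Next let $i,j$ be in different blocks. Call these blocks $\pi,\rho$, in such a
way that their weights satisfy $a<b$, and use the notation of the previous
section. Let $\gamma\in\{\pi,\rho\}$ be the block containing $i$, and $\gamma'$
the one containing $j$. Since
$\frac{(s-t)x_j}{(1-sx_j)(1-tx_j)}=\frac1{1-sx_j}-\frac1{1-tx_j}$,
it follows from (\ref{gf}) that
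$$(s-t)K_{ij}\bigl(H_\gamma(s)H_{\gamma'}(t)\bigr)
=t\bigl(H_{\gamma-i+j}(s)H_{\gamma'-j+i}(t)-H_{\gamma-i}(s)H_{\gamma'+i}(t)\bigr).$$
Put $y_d=K_{ij}[\gamma,d]$ for $0\le d\le a+b$, and $y_{-1}=0$. Multiply the last
identity by $g$ and compare coefficients of $s^dt^{a+b+1-d}$. For $d=a+b+1$ this
gives $y_{a+b}=0$, and for $0\le d\le a+b$ it gives
$$y_{d-1}-y_d=[\gamma-i+j,d]-[\gamma-i,d].$$
By (L2) the right hand side is in $L_\tau$ for $d<a$ and for $d>b$. Working
inwards from both ends, we obtain $y_{a-1}\equiv0$ and $y_b\equiv0$.
If $\gamma=\rho$, then $K_{ij}h_P=y_b$. If $\gamma=\pi$, then
$K_{ij}h_P=y_a\equiv-[\pi-i+j,a]+[\pi-i,a]$, and the last term is in $L_\tau$
by (L3). Thus
\begin{equation}\label{outside}
K_{ij}h_P\equiv\begin{cases}0&\mbox{if } w_j<w_i,\\
-S_{ij}h_P&\mbox{if } w_j>w_i.\end{cases}
\end{equation}

Now add (\ref{inside}), the congruences (\ref{outside}), and
$\sum_{j<i}S_{ij}h_P$. The terms with $j<i$ and $w_j>w_i$ cancel. Each $j<i$ with
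$w_j=w_i$ contributes $S_{ij}h_P=h_P$, so that by (\ref{cdef}) the coefficient of
$h_P$ becomes $c_i$.
\qed

\begin{Theorem}\label{joint}
The space $\Rr^X$ has an orthogonal basis $\{f_c\mid c\in C(m,n)\}$ with
$D_if_c=c_if_c$ for all $i$ and $c$.
\end{Theorem}
\Proof
Let $P$ be standard, with shape $\tau$, and let $c=c(P)$. Let $V_P$ be the span
of the $h_Q$ with $Q$ standard and $Q<P$. By Lemma \ref{span} it contains
$L_\tau$, and also $h_Q$ for every $Q<P$ of spaced shape, standard or not.
Each transposition in Lemma \ref{triangular} moves a larger letter of $w$ to the
left, so it keeps the shape and makes the word lexicographically larger. Hence
$(D_i-c_iI)h_P\in V_P$. As this holds for all standard $P$, each $V_P$ is
invariant under $D_i$.

Let $f_c$ be the component of $h_P$ orthogonal to $V_P$. By
Lemma \ref{count} and Proposition \ref{basis} these vectors form an orthogonal
basis indexed by $C(m,n)$. The vector $(D_i-c_iI)f_c$ lies in $V_P$. It also lies
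in $V_P^\perp$, which is invariant because $D_i$ is symmetric. So it is zero.
\qed

\begin{Theorem}\label{main}
The eigenvalues of $\SR(m,n)$, counted with multiplicity, are the numbers
$c_1+\cdots+c_m-n-\binom m2$, where $c$ runs through $C(m,n)$.
\end{Theorem}
\Proof
Apply (\ref{sum}) to the vectors $f_c$.
\qed

Theorem \ref{joint} shows that the $D_i$ commute and that their common
eigenspaces have dimension 1. So the eigenvectors can be written down without
orthogonalizing: for $c=c(P)$ we have
$$f_c=\prod_{i=1}^m\ \prod_{\substack{0\le d<n+m\\ d\ne c_i}}
\frac{D_i-dI}{c_i-d}\ h_P ,$$
since the product is the orthogonal projection onto $\langle f_c\rangle$.

\medskip\noindent{\bf Remark.}\quad
The matrix $S=S_{i,i+1}$ satisfies $D_{i+1}=SD_iS+S$ and commutes with $D_j$ for
$j\ne i,i+1$. So $\Rr^X$ is a module for the degenerate affine Hecke algebra, and
$A$ comes from its centre. The $D_i$ are modelled on the Jucys--Murphy elements
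and on Cherednik's operators \cite{Cherednik}. Getting common eigenvectors from
symmetry and triangularity is the usual argument for the latter,
cf.~Opdam \cite{Opdam}.

\section{Multiplicities and the action of $\Sym(m)$}\label{multsec}
Let $\tau=((z_1,p_1),\ldots,(z_k,p_k))$ be a spaced shape. Explicitly, the
conditions on these integers are
$$p_r\ge1,\qquad \sum p_r=m,\qquad z_1\ge0,\qquad z_{r+1}\ge z_r+p_r,\qquad
\sum z_r=n.$$
Let $R=R(\tau)$ be the set of sums $p_1+\cdots+p_r$ with $1\le r<k$, and let
$T=T(\tau)$ be the set of those for which $r$ is tight. For any
$T\subseteq R\subseteq[m-1]$, let $\mu(R,T)$ be the number of
$\sigma\in\Sym(m)$ whose descent set $\{l\mid\sigma_l>\sigma_{l+1}\}$ contains
$T$ and is contained in $R$. Then $\mu(R,\emptyset)$ is the multinomial
coefficient $m!/\prod p_r!$, and by inclusion-exclusion
$$\mu(R,T)=\sum_{J\subseteq T}(-1)^{|J|}\mu(R\setminus J,\emptyset).$$
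Let $E_\tau$ be the span of the $f_{c(P)}$ with $P$ standard of shape $\tau$.

\begin{Proposition}\label{mult}
The space $\Rr^X$ is the orthogonal direct sum of the $E_\tau$, where $\tau$ runs
through the spaced shapes. We have $\dim E_\tau=\mu(R(\tau),T(\tau))$, and $A$
acts on $E_\tau$ as the scalar
$$\theta(\tau)=\sum_r(p_r-1)z_r-\sum_{r<r'}p_rp_{r'} .$$
\end{Proposition}
\Proof
Write the blocks $\pi_1,\ldots,\pi_k$ one after the other, each in increasing
order. This identifies the weighted partitions of shape $\tau$ with the
permutations that have all their descents in $R$. The standard ones are those
with a descent at each element of $T$. Finally,
$\sum c_i=\sum_r\bigl(p_rz_r+\binom{p_r}2\bigr)$ and
$\binom m2=\sum_r\binom{p_r}2+\sum_{r<r'}p_rp_{r'}$.
\qed

A {\em descent} of a standard Young tableau is an entry $l$ such that $l+1$ is
in a lower row than $l$.

\begin{Theorem}\label{module}
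Each $E_\tau$ is invariant under $\Sym(m)$. The multiplicity in $E_\tau$ of the
irreducible character $\chi^\lambda$ is the number of standard Young tableaux
with diagram $\lambda$ whose descent set contains $T(\tau)$ and is contained in
$R(\tau)$.
\end{Theorem}
\Proof
Let $U_\tau$ be spanned by $L_\tau$ and all $h_P$ with $P$ of shape $\tau$. Both
$U_\tau$ and $L_\tau$ are $\Sym(m)$-invariant, and by Lemma \ref{span} and the
construction of the $f_c$ we have $E_\tau=U_\tau\cap L_\tau^\perp$. So $E_\tau$
is invariant and isomorphic to $U_\tau/L_\tau$.

A set $R\subseteq[m-1]$ cuts $[m]$ into intervals. Let $M_R$ be the space of real
functions on $\Sym(m)$ that are constant on the left cosets of the subgroup
stabilizing each of these intervals. Then $M_{R'}\subseteq M_R$ for
$R'\subseteq R$. For $T\subseteq R$ put
$$N(R,T)=M_R\Big/\sum_{l\in T}M_{R-l}.$$

Take $R=R(\tau)$ and $T=T(\tau)$. The cosets correspond to the weighted
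partitions $P$ of shape $\tau$, and sending the characteristic function of a
coset to $h_P$ defines a surjective module map $M_R\to U_\tau/L_\tau$.
For $l\in T$, the characteristic functions spanning $M_{R-l}$ go to the sums in
Lemma \ref{relations}(ii). So the map factors through $N(R,T)$. The argument of
Lemma \ref{span} shows that $N(R,T)$ is spanned by the $\mu(R,T)$ cosets that
belong to standard $P$. Hence $N(R,T)\simeq E_\tau$. Every pair $T\subseteq R$
comes from a spaced shape for some $n$, so $\dim N(R,T)=\mu(R,T)$ always.

It remains to decompose $N(R,T)$, and we use induction on $|T|$. By Young's rule
\cite[\S2.11]{Sagan}, the multiplicity of $\chi^\lambda$ in $M_R$ is the number of
semistandard tableaux with diagram $\lambda$ and content $(p_1,\ldots,p_k)$.
Standardization turns these into the standard tableaux with descent set contained
in $R$. This settles $T=\emptyset$. For $l\in T$, the inclusion
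$M_{R-l}\subseteq M_R$ induces an exact sequence
$$N(R-l,T-l)\to N(R,T-l)\to N(R,T)\to0 .$$
Since $\mu(R,T-l)=\mu(R-l,T-l)+\mu(R,T)$, the first map is injective. So the
character of $N(R,T)$ is that of $N(R,T-l)$ minus that of $N(R-l,T-l)$.
The numbers of tableaux in the statement obey the same recursion.
\qed

\noindent{\bf Remarks.}\quad
(i) The characters of the $N(R,R)$ are those of Solomon's descent
representations \cite{Solomon}.

(ii) The results of \cite[\S3]{BCHV} on the eigenvalue $-n$ can be read off from
Theorem \ref{main}. We have $\sum c_i\ge\binom m2$, with equality when $c$ is a
permutation of $0,\ldots,m-1$, so the multiplicity of $-n$ is the number of
permutations with major index $n$. More generally, fix $m$ and $d\ge0$. Every
sequence of $m$ distinct nonnegative integers lies in exactly one $C(m,n)$. Hence
the multiplicities of $d-n$ in $\SR(m,n)$, summed over all $n$, add up to $m!$
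times the number of partitions of $d$ into at most $m$ parts.

\section{The cases $n=5$ and $m=4$}\label{smallsec}
We now derive the spectra proposed in the last section of \cite{BCHV}.
Exponents denote multiplicities, which are to be added when eigenvalues coincide.

\begin{Proposition}\label{n5}
For $m\ge5$ the spectrum of $\SR(m,5)$ is
\begin{gather*}
(5m-5)^1,\ (4m-9)^m,\ (3m-7)^m,\ (3m-11)^{\binom m2},\ (2m-5)^{m-1},\\
(2m-7)^{\binom m2},\ (2m-9)^{\binom m2},\ (2m-11)^{\binom m3},\
(m-5)^{\binom m3-1},\\
(m-6)^{m(m-2)},\ (m-8)^{2\binom m3},\ (m-9)^{\binom m4},\ (-5)^e,
\end{gather*}
where $e=\binom m5+3\binom m4+2\binom m3-\binom m2-m+1$.
\end{Proposition}
\Proof
The nonzero weights of a spaced shape are distinct and sum to 5. The table lists
all possibilities, with the values given by Proposition \ref{mult}.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\mbox{weights}&\mbox{block sizes}&\theta(\tau)&\dim E_\tau\\ \hline
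5&m&5m-5&1\\
0,5&i,\,m-i\ \ (1\le i\le4)&(5-i)(m-i)-5&\binom mi\\
0,5&5,\,m-5&-5&\binom m5-1\\
1,4&1,\,m-1&3m-7&m\\
1,4&2,\,m-2&2m-7&\binom m2\\
1,4&3,\,m-3&m-5&\binom m3-1\\
0,1,4&1,\,1,\,m-2&2m-9&\binom m2\\
0,1,4&1,\,2,\,m-3&m-8&2\binom m3\\
0,1,4&1,\,3,\,m-4&-5&3\binom m4-m+1\\
2,3&1,\,m-1&2m-5&m-1\\
0,2,3&1,\,1,\,m-2&m-6&m(m-2)\\
0,2,3&2,\,1,\,m-3&-5&2\binom m3-\binom m2+1
\end{array}$$
For $m=5$ the third row is not a shape, but its last entry is then 0.
\qed

For $m=4$ we need three auxiliary functions. Let $\kappa(e)=0$ for $e\le-2$, let
$\kappa(e)=4,16,28$ for $e=-1,0,1$, and let $\kappa(e)=32$ for $e\ge2$. Let
$$\varepsilon(d)=1,4,10,16,19,16,10,4,1\quad\mbox{for } d=-3,-2,\ldots,5,$$
and $\varepsilon(d)=0$ otherwise. Let $\delta(\theta)$ be 0 for even $\theta$,
4 for odd $\theta<n-6$, and 3 for odd $\theta=n-6$.

\begin{Proposition}\label{m4}
For $n\ge6$ the spectrum of $\SR(4,n)$ consists of

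(i) $(3n)^1$ and $(-6)^{\binom{n-3}3}$;

(ii) $\theta^4$ for each odd $\theta$ with $n-1\le\theta\le2n-3$;

(iii) $(n-4)^{3n-1}$ if $n$ is even, and $(n-2)^3$, $(n-4)^{3n-3}$ if $n$ is odd;

(iv) each integer $\theta$ with $-5\le\theta\le n-6$, with multiplicity
$$6(n-5-\theta)+\delta(\theta)-\kappa(n-10-2\theta)+\varepsilon(n-15-3\theta).$$
\end{Proposition}
\Proof
Sort the spaced shapes by their multiset of block sizes. A single block gives
$(3n)^1$. Four singletons give the eigenvalue $-6$. No other shape does, and the
multiplicity of $-6$ is $\binom{n-3}3$ by \cite[Prop.~3.2]{BCHV}.

Sizes $2,2$ give $n-4$, with multiplicity 6 for each pair of weights that sum to
$n$ and differ by more than 2, and 5 if they differ by 2. The total is $3n-1$ for
even $n$, and $3n-3$ for odd $n$.

Sizes $3,1$, with weight $z$ on the triple, give $\theta=2z-3$. The shape is
spaced when $\theta\ge n-2$ or $\theta\le n-6$. The multiplicity is 4, or 3 in
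case of equality. This accounts for (ii), the rest of (iii), and the term
$\delta(\theta)$ for $\theta>-5$.

Sizes $2,1,1$, with weight $z$ on the pair, give $\theta=z-5$, where
$0\le z\le n-1$. Put $e=n-2z$ and $d=n-3z$. We must show that the total
multiplicity of these shapes is $6(n-z)-\kappa(e)+\varepsilon(d)$, increased by 4
if $z=0$.

The singletons have weights $a<b$ with $a+b=n-z$. Provisionally count each set
$\{a,b\}$ as 12, or as 6 if $b=a+1$. These numbers sum to $6(n-z)$. They are the
true multiplicities unless $\{a,b\}$ contains $z+r$ for some
$r\in\{-1,0,1,2\}$. In that case the true multiplicity is 0 if $\{a,b\}$ meets
$\{z,z+1\}$, is 3 for $\{z-2,z-1\}$ and $\{z+2,z+3\}$, is 5 for $\{z-1,z+2\}$,
and is 8 otherwise.

The partner of $z+r$ is $z+d-r=e-r$, which is nonnegative when $e\ge r$.
If $z\ge1$ and $d\notin\{-3,\ldots,5\}$, then $r=-1,0,1,2$ give different sets,
and these, when they exist, lose $4,12,12,4$, respectively. The total loss is
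$\kappa(e)$. If $z=0$, then $d=n\ge6$ and the same holds, except that $r=-1$ is
absent, which saves 4.

Finally let $-3\le d\le5$. Since $n\ge6$ we have $z\ge1$, and $z\ge3$ if $d=-3$,
so all weights named below are nonnegative. The losses change as follows.

\smallskip
$d=-3$: the set $\{z-2,z-1\}$ loses 3 instead of 4.

$d=-2$: $z-1$ is its own partner, and causes no loss.

$d=-1$: the set $\{z-1,z\}$ loses 6 instead of $4+12$.

$d=0$: $z$ is its own partner, and $\{z-1,z+1\}$ loses 12 instead of $4+12$.

$d=1$: $\{z-1,z+2\}$ and $\{z,z+1\}$ lose 7 and 6 instead of 8 and 24.

\smallskip\noindent
The savings are $1,4,10,16,19$. The cases $d=2,3,4,5$ follow by the symmetry
$r\mapsto1-r$, $d\mapsto2-d$. So the saving is $\varepsilon(d)$ in all cases.
\qed

For $n\ne7$, writing out (iv) by residue classes gives the list conjectured in
\cite{BCHV}. The first two terms produce the alternating increments 2 and 10
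found there. The term $\kappa$ produces the cases modulo 4 near $\theta=n/2-5$,
and the term $\varepsilon$ the cases modulo 6 near $\theta=n/3-5$. For $n=7$,
which was excluded there, (iv) gives
$1^9\,0^{12}\,(-1)^{18}\,(-3)^{21}\,(-4)^8\,(-5)^{14}$, in agreement with
\cite[Table 1]{BCHV}.

\end{document}
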